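# A short proof of mixing and tunneling for the depinned polymer, with the sharp relaxation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caputo, Lacoin, Martinelli, Simenhaus and Toninelli proved that the heat-bath dynamics of a polymer of length $2L$ with a repulsive defect line mixes in time at most $L^{9/2+o(1)}$, and that its tunneling time is asymptotically exponential. We give short, elementary proofs of both theorems. Two further estimates show that the relaxation time has order exactly $L^{5/2}\log L$ and that the mixing time is $L^{5/2+o(1)}$.

## 1. Introduction

Fix $0<\lambda<1$. Let $\Omega$ be the set of paths $\eta=(\eta_0,\dots,\eta_{2L})$ with steps $\pm1$ and $\eta_0=\eta_{2L}=0$. Let $\pi(\eta)\propto\lambda^{N(\eta)}$, where $N(\eta)$ counts the interior zeros. In the heat-bath dynamics, each interior height is resampled at rate one from its conditional law under $\pi$.

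Write $\mathcal L$ for the generator, $P_t$ for the semigroup, $\gamma$ for the spectral gap, and $T_{\rm rel}=1/\gamma$. Let $T_{\rm mix}$ be the first time at which the worst-case total variation distance to $\pi$ is at most $1/(2e)$. One always has $T_{\rm rel}\le T_{\rm mix}$.

Throughout, $L$ is large. The positive constants $c,C$, and those implicit in $\asymp$, depend only on $\lambda$.

### Previous results

Caputo, Martinelli and Toninelli [4] proved $T_{\rm rel}\ge cL^{5/2}(\log L)^{-8}$ and conjectured $T_{\rm rel}\asymp L^{5/2}$. Caputo, Lacoin, Martinelli, Simenhaus and Toninelli [3, Theorem 1.1] proved
$$\limsup_{L\to\infty}\frac{\log T_{\rm mix}}{\log L}\le\frac92. \tag{1}$$
They also proved Theorem B below [3, Theorem 1.3]. Beltrán and Landim [1] obtained convergence to a two-state chain for initial laws not too far from equilibrium. For the different model with a hard wall, the mixing time has order $L^2\log L$ [4] and there is cutoff [11]. I know of no improvement or alternative proof of (1).

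### Results

**Theorem A.** We have $T_{\rm rel}\asymp L^{5/2}\log L$, and
$$cL^{5/2}\log L\le T_{\rm mix}\le CL^{5/2}(\log L)^2.$$

Let $\ell=\ell(L)\to\infty$ with $\ell<L/2$. The choice in [3] is $\ell=(\log L)^{1/4}$. Put
$$\Omega^+=\{\eta:\eta_x>0\text{ for }\ell<x<2L-\ell\},\qquad \Omega^-=-\Omega^+.$$

**Theorem B.** There is a set $S^+\subset\Omega^+$, increasing for the pointwise order, with $\pi(S^+)=\frac12+o(1)$, such that the hitting time $\tau$ of $S^-=-S^+$ satisfies
$$\sup_{\eta\in S^+}\ \sup_{t\ge0}\ \bigl|\mathbb P_\eta(\tau>t)-e^{-t/(2T_{\rm rel})}\bigr|\longrightarrow0.$$

Theorem A is new. It contains (1), confirms the conjectured exponent $5/2$, and shows that there is a logarithmic correction. For Theorem B, only the proof is new.

### What is simpler

The proof of (1) in [3] uses a truncated state space, three applications of a Markov chain decomposition theorem, an auxiliary particle system and its block dynamics. It also needs a heavy-tailed local limit theorem, the censoring inequality, and dynamical estimates from [4].

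Here a single operation replaces the auxiliary chains for the crossings: *the longer of the first two excursions absorbs the shorter one*. **Sections 2 and 3 are a complete proof of (1).** Sections 4 and 5 sharpen it to Theorem A.

Section 6 proves Theorem B. One submartingale replaces the quasi-stationary distributions and the successive refinements of $S^\pm$ used in [3]. Section 7, which is not needed for Theorems A and B, recovers the two remaining theorems of [3].

No result of [3] or [4] is assumed. We use only textbook facts about simple random walk [6] and finite reversible chains [8], together with the Efron–Stein inequality. The latter says that under a product measure, the variance is at most the sum of the expected variances in the separate factors.

Several ideas are borrowed.

- Lemma 1 is Wilson's coupling argument [10], used with a wall as in [4], and with the parabolic rates of Bubley and Dyer [2] (see also [7]).
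- Section 3 is a canonical-path argument [5], guided by the moving-crossing heuristic of [3, 4].
- Section 4 is in the spirit of the martingale method of Lu and Yau [9].
- From [3] I take the initial relaxation from the top path, the monotone eigenfunction, the bound on the killed process, and the test function that Section 5 modifies.

## 2. Preliminaries

Norms $\|\cdot\|_p$ refer to $L^p(\pi)$. Let $\nabla_xf(\eta)$ be the change in $f$ when the corner of $\eta$ at $x$ is flipped. It is zero if there is no corner, or if the flip leaves the domain of $f$. Put $\Gamma f=\sum_x(\nabla_xf)^2$. All flip rates lie in $[\lambda/(1+\lambda),1]$, so the Dirichlet form satisfies
$$\mathcal E(f):=-\pi(f\mathcal Lf)\asymp\pi(\Gamma f).$$

### Counting

By the ballot theorem, the number of $r$-step paths from $0$ to $h\ge1$ that are positive after time $0$ is
$$W(r,h)=\frac hr\binom r{(r+h)/2}.$$
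An *excursion* is a path from $0$ to $0$ with no interior zero. The number of positive excursions of length $2m$ is
$$e_m=W(2m-1,1)=\frac1{2(2m-1)}\binom{2m}m.$$
The probability that simple random walk first returns at time $2m$ is $q(m)=2e_m4^{-m}$. Thus $\sum_mq(m)=1$ and $q(m)\asymp m^{-3/2}$.

The convolution powers of $q$ satisfy
$$q^{*j}(m)\le Cj^{5/2}q(m). \tag{2}$$
Indeed, one of $j$ parts with sum $m$ is at least $m/j$. Choose its index, bound its factor by $C(m/j)^{-3/2}$, and sum freely over the other parts. Since $\lambda<1$, it follows that
$$Z_m:=\sum_{j\ge1}\lambda^jq^{*j}(m)\asymp q(m).$$

### Cells

Partition $\Omega$ into *cells* according to the signed half-lengths of the successive excursions. A cell is thus a word $A=(a_1,\dots,a_k)$ of nonzero integers with $\sum|a_i|=L$, and
$$\pi(A)=\frac1{Z_L}\prod_{i=1}^k\frac\lambda2\,q(|a_i|). \tag{3}$$
Given the cell, the excursions are independent and uniform.

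Write $f_A=\pi(f\mid A)$, and write $f_\pm$ for the averages over the one-letter cells $(\pm L)$. By (3) these two cells have mass at least $c$. So there is a constant $K=K(\lambda)$ with
$$|f_+|\le K\|f\|_1. \tag{4}$$

### Monotonicity

Let $\wedge$ and $\vee=-\wedge$ be the highest and lowest paths. An update at $x$ chooses between an upper value $\min(\eta_{x-1},\eta_{x+1})+1$ and a lower value $\max(\eta_{x-1},\eta_{x+1})-1$, which may coincide. Run all copies of the chain with the same clocks and the same uniform variables, choosing the upper value when the uniform variable is below its probability.

This coupling preserves the order $\eta\le\eta'$. If the two paths agree at $x\pm1$, they make the same choice. Otherwise the upper value for $\eta$ is at most the lower value for $\eta'$. Hence $P_t$ preserves increasing functions.

The same argument applies to a chain constrained to stay positive. It also shows that such a chain stays above an unconstrained one started from the same path.

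**Lemma 1.**

(a) Let $\mu$ be uniform on the set $X$, assumed nonempty, of $r$-step paths from $0$ to a fixed $h\ge0$ that are positive at all interior sites. Then
$$\operatorname{Var}_\mu f\le\sum_{0<x<r}x(r-x)\,\mu[(\nabla_xf)^2].$$

(b) Let $t_0=8L^2\log L$. For every increasing $f$ on $\Omega$,
$$P_{t_0}f(\wedge)\le f_++4L^{-4}\|f\|_\infty.$$

*Proof.* We may assume $r>2$. Run the heat-bath chain for $\mu$ with rate $\omega_x$ at site $x$. After an update at $x$, the mean of $\eta_x$ is
$$\tfrac12(\eta_{x-1}+\eta_{x+1})+\mathbf 1\{\eta_{x-1}=\eta_{x+1}=1\}.$$
By parity and nonnegativity, the indicator is a decreasing function on $X$.

Let $\delta_x(t)\ge0$ be the mean height difference between the copies started from the highest and lowest paths of $X$. Then
$$\dot\delta_x\le\tfrac12\omega_x(\delta_{x-1}-2\delta_x+\delta_{x+1}),\qquad\delta_0=\delta_r=0.$$
Put $p_x=x(r-x)$ and $\Phi=\sum_{0<x<r}p_x\delta_x/\omega_x$. The second difference of $p$ is $-2$, so summation by parts gives
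$$\dot\Phi\le-\sum_x\delta_x.$$
If $\omega_x\le p_x$ for all $x$, then $\Phi(t)$ bounds the probability that the copies have not all coalesced by time $t$.

For (a), take $\omega=p$. Then $\Phi(t)\le\Phi(0)e^{-t}$, so this chain has gap at least $1$. Its Dirichlet form is $\frac14\sum_xp_x\,\mu[(\nabla_xf)^2]$.

For (b), take $\omega=1$, $r=2L$ and $h=0$. Then $p_x\le L^2$, so $\Phi(t_0)\le2L^4e^{-t_0/L^2}=2L^{-4}$. At time $t_0$, the constrained chain from $\wedge$ is therefore within total variation distance $2L^{-4}$ of the uniform law on the cell $(L)$. It lies above the unconstrained chain. ∎

## 3. The upper bound

For $m\ge2$, let $\mu_m$ be uniform on the positive excursions of length $2m$, and let $B=\{\eta_3=1\}$. Flipping the corner at $2$ maps $B$ bijectively onto the paths made of two positive excursions of half-lengths $1$ and $m-1$, in that order. Hence
$$\mu_m(B)=\frac{e_{m-1}}{e_m}=\frac m{4m-6}\ge\frac14.$$
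Let $\kappa$ be the least number $\ge1$ such that
$$\bigl(\mu_m(f\mid B)-\mu_m(f)\bigr)^2\le\kappa\,\mu_m(\Gamma f)\qquad\text{for all $f$ and all }2\le m\le L. \tag{5}$$
The left side is at most $4\operatorname{Var}_{\mu_m}f$. Lemma 1(a) therefore gives $\kappa\le4L^2$, which is all we need for (1).

**Proposition 2.** There is a function $s:\Omega\to\{\pm1\}$, equal to $\pm1$ on $\Omega^\pm$, such that for every $f$,
$$(f_+-f_-)^2\le C\kappa L^{5/2}\,\mathcal E(f), \tag{6}$$
$$\|f-f_s\|_2^2\le C\kappa L^2\,\mathcal E(f). \tag{7}$$
Here $f_s$ denotes the function equal to $f_\pm$ on $\{s=\pm1\}$.

*Proof.* Put $D(A)=\pi(\mathbf 1_A\Gamma f)$, so that $\sum_AD(A)\le C\mathcal E(f)$.

**Step 1: adjacent cells.** Call two cells *adjacent* if one of them, $A'$, comes from the other, $A$, in one of two ways:

- a letter $\pm1$ changes sign;
- a letter $\pm1$ is merged with a neighbouring letter of the same sign.

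By (3), $\pi(A)\asymp\pi(A')$. We claim that
$$\pi(A)(f_A-f_{A'})^2\le C\kappa\,\bigl(D(A)+D(A')\bigr). \tag{8}$$

In both cases, flipping one fixed corner maps $A$ bijectively onto a set $A''\subset A'$. By Jensen's inequality, $(f_A-f_{A''})^2\le\pi(\Gamma f\mid A)$.

For a sign change, $A''=A'$. For a merger, $A''$ is the subset of $A'$ on which the merged excursion lies in $B$, up to reflections. Apply (5) with the other excursions fixed, and then average over them. This gives $(f_{A''}-f_{A'})^2\le\kappa\,\pi(\Gamma f\mid A')$, which proves (8).

**Step 2: sliding the first zero.** A *track* is a triple $\theta=(\alpha,\beta,w)$, where $\alpha,\beta\in\{\pm1\}$ and $w$ is a possibly empty word of total half-length $L-m$, with $m\ge1$. Omitting zero letters, set
$$A_i=(\alpha i,\ \beta(m-i),\ w),\qquad0\le i\le m.$$
For $0\le i<m$, consecutive cells in the list
$$A_i,\qquad(\alpha i,\ \beta,\ \beta(m-i-1),\ w),\qquad(\alpha i,\ \alpha,\ \beta(m-i-1),\ w),\qquad A_{i+1}$$
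are equal or adjacent. Let $D(\theta)$ be the sum of $D$ over the entries of these $m$ lists.

A given cell $(a_1,\dots,a_k)$ occurs a bounded number of times in all lists of all tracks. Indeed, $w$ must be obtained by deleting at most three initial letters, and $i\in\{0,|a_1|-1,|a_1|\}$. Therefore
$$\sum_\theta D(\theta)\le C\mathcal E(f). \tag{9}$$

By (3),
$$\pi(A_i)=\pi(A_{m-i})\asymp(i+1)^{-3/2}\pi(A_0)\qquad(0\le i\le m/2). \tag{10}$$
For $1\le a\le\lceil m/2\rceil$, Cauchy–Schwarz, (8) and (10) give
$$\pi(A_0)(f_{A_a}-f_{A_0})^2\le a\sum_{i<a}\pi(A_0)(f_{A_{i+1}}-f_{A_i})^2\le C\kappa a^{5/2}D(\theta). \tag{11}$$
The same bound holds with $A_{m-a},A_m$ in place of $A_a,A_0$. On the track $(+1,-1,\varnothing)$ we have $A_0=(-L)$ and $A_L=(L)$, so these two bounds give (6).

**Step 3: one absorption.** Define a map $Q$ on cells. It fixes $(\pm L)$, and otherwise lets the longer of the first two excursions absorb the shorter:
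$$Q(\alpha a,\ \beta b,\ w)=\begin{cases}(\beta(a+b),\ w)&\text{if }a\le b,\\(\alpha(a+b),\ w)&\text{if }a>b,\end{cases}\qquad a,b\ge1.$$
Put $d(A)=f_A-f_{QA}$. We regard functions of cells as functions on $\Omega$.

A cell $A=(\alpha a,\beta b,w)$ equals $A_a$ on the track $\theta=(\alpha,\beta,w)$, and $QA$ is a nearest end of that track. By (10) and (11),
$$\pi(A)\,d(A)^2\le C\kappa\min(a,b)\,D(\theta).$$
Summing over $a$ and $\theta$ and using (9), we get
$$\|d\|_2^2\le C\kappa L^2\mathcal E(f). \tag{12}$$

**Step 4: iteration.** Iterating $Q$ brings every cell to $(sL)$ for some sign $s$. This defines the function $s$. An excursion of half-length greater than $L/2$ wins every comparison, so $s=\pm1$ on $\Omega^\pm$. If $\bar f$ is the function equal to $f_A$ on each cell $A$, then
$$\bar f-f_s=\sum_{j\ge1}d\circ Q^{j-1}.$$

Let $A=(a,w)$ with $w$ nonempty. Every preimage of $A$ under $Q^{j-1}$ has the form $(a_1,\dots,a_j,w)$ with $\sum|a_i|=|a|$. By (3) and (2), these cells have total mass
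$$\frac{\lambda^jq^{*j}(|a|)}{\frac\lambda2q(|a|)}\,\pi(A)\le Cj^{5/2}\lambda^j\,\pi(A).$$
Since $d$ vanishes on one-letter cells, it follows that
$$\|\bar f-f_s\|_2\le\sum_{j\ge1}\bigl(Cj^{5/2}\lambda^j\bigr)^{1/2}\|d\|_2\le C\|d\|_2.$$
Finally, Lemma 1(a) and the Efron–Stein inequality within each cell give $\|f-\bar f\|_2^2\le L^2\pi(\Gamma f)$. Together with (12), this proves (7). ∎

**Corollary 3.** We have $T_{\rm rel}\le C\kappa L^{5/2}$ and $T_{\rm mix}\le C\kappa L^{5/2}\log L$.

*Proof.* The first bound follows from Proposition 2 and
$$\operatorname{Var}_\pi f\le\|f-f_+\|_2^2\le2\|f-f_s\|_2^2+2(f_+-f_-)^2.$$

For the second, let $V(\eta)=\sum_x\eta_x$. This function is odd and increasing, and $|V|\le L^2$. Its values at distinct ordered paths differ by at least $2$. The monotone coupling therefore gives
$$\max_\eta\|P_t(\eta,\cdot)-\pi\|_{\rm TV}\le\tfrac12\bigl(P_tV(\wedge)-P_tV(\vee)\bigr)=P_tV(\wedge).$$
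Apply Lemma 1(b) to $P_tV$, and use (4) and $\pi(V)=0$:
$$P_{t_0+t}V(\wedge)\le K\|P_tV\|_2+4L^{-2}\le KL^2e^{-\gamma t}+4L^{-2}.$$
Hence $T_{\rm mix}\le t_0+3T_{\rm rel}\log L$ for large $L$. ∎

Since $\kappa\le4L^2$, we obtain $T_{\rm mix}\le CL^{9/2}\log L$. **This completes the proof of (1).**

## 4. From 9/2 to 5/2

The upper bounds in Theorem A follow from Corollary 3 and the next lemma.

**Lemma 4.** We have $\kappa\le C\log L$.

*Proof.* Write $\mu=\mu_m$, and let $\mathcal F_r$ be generated by $(\eta_x)_{x\ge r}$. Then $\mathcal F_3$ determines the excursion, and $\mathcal F_r$ is trivial for $r\ge2m-1$. For $r\ge3$ put
$$\chi_r=\mu(B\mid\mathcal F_r),\qquad f_r=\mu(f\mid\mathcal F_r),\qquad\Delta_r=\mu[(f_r-f_{r+1})^2].$$

Deleting the second and third steps of a path in $B$ shows that
$$\chi_r=\frac{W(r-2,\eta_r)}{W(r,\eta_r)}=\frac{r^2-\eta_r^2}{4(r-1)(r-2)}\qquad(3\le r\le2m-1).$$
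Since $\mu(\chi_r)=\mu(B)\ge\frac14$, this formula gives $\mu(\eta_r^2)\le3r$.

For $r\le 2m-2$, given $\mathcal F_{r+1}$ we have $\eta_r=\eta_{r+1}\pm1$. So $\chi_r$ takes at most two values, which differ by $\eta_{r+1}/((r-1)(r-2))$. Hence
$$\mu[(\chi_r-\chi_{r+1})^2]\le Cr^{-3}.$$
By orthogonality of martingale increments and Cauchy–Schwarz,
$$\operatorname{Cov}_\mu(f,\mathbf 1_B)^2\le C\Bigl(\sum_{r=3}^{2m-2}r^{-3/2}\Delta_r^{1/2}\Bigr)^2\le C\log m\sum_{r\ge3}r^{-2}\Delta_r. \tag{13}$$

For each $R\ge4$, apply Lemma 1(a) to the first $\min(R,2m)$ steps, conditionally on $\mathcal F_R$:
$$\sum_{3\le r<R}\Delta_r=\mu[\operatorname{Var}(f\mid\mathcal F_R)]\le R\sum_{x<R}x\,\mu[(\nabla_xf)^2].$$
Multiply by $R^{-3}$ and sum over $R\ge4$. Since $\sum_{R>r}R^{-3}\ge cr^{-2}$ and $\sum_{R>x}R^{-2}\le1/x$, we obtain
$$\sum_{r\ge3}r^{-2}\Delta_r\le C\mu(\Gamma f).$$
Insert this in (13), and note that $|\mu(f\mid B)-\mu(f)|\le4|\operatorname{Cov}_\mu(f,\mathbf 1_B)|$. ∎

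## 5. The matching lower bound

We smooth the sign of the path with a logarithmic cutoff. Let $H=L^{1/4}$. For odd $h$, put
$$\phi(h)=\operatorname{sgn}(h)\min\Bigl\{1,\frac{\log|h|}{\log H}\Bigr\}.$$
Define
$$M=\frac1L\sum_{x\text{ odd}}\operatorname{sgn}\eta_x,\qquad Y=\frac1L\sum_{x\text{ odd}}\phi(\eta_x),\qquad\psi(y)=\max\{-1,\min\{1,4y\}\}.$$
Our test function is $F=\psi(Y)$. Let $k(\eta)$ be the number of excursions of $\eta$. We need three equilibrium estimates.

**(i) Balanced paths are rare.** Let $z=L(1+M)/2$ be the total half-length of the positive excursions. Sum (3) over cells with $i$ positive and $j$ negative letters, and use (2). For $0<a<L$,
$$\pi(k\mathbf 1_{z=a})=\frac1{Z_L}\sum_{i,j\ge1}(i+j)\binom{i+j}i\Bigl(\frac\lambda2\Bigr)^{i+j}q^{*i}(a)\,q^{*j}(L-a)\le C\,\frac{q(a)q(L-a)}{q(L)}.$$
Summing over $L/8\le a\le7L/8$ gives
$$\pi\bigl(k\mathbf 1_{|M|\le3/4}\bigr)\le CL^{-1/2}. \tag{14}$$

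**(ii) A uniform positive excursion visits height $h\ge1$ at most $4h$ times on average.** Cut an excursion of length $2m$ at a marked visit to $h$, reverse the first piece, and concatenate the steps of the two pieces. This is a bijection onto the $2m$-step first-passage paths from $2h$ to $0$. The mean number of visits is therefore $W(2m,2h)/e_m\le4h$.

**(iii) Few sites are low.** Let $J$ count the sites with $|\eta_x|\le H$, and let $G=\{J\le L/4\}$. From any starting point, a simple random walk of $2L$ steps visits $[-H,H]$ at most $CH\sqrt L=CL^{3/4}$ times on average. By the Markov property, $\mathbb EJ^{12}\le12!\,(CL^{3/4})^{12}$ for this walk, so $\mathbb P(J>L/4)\le CL^{-3}$. Since $\pi(\eta)\le4^{-L}/Z_L$, we conclude that
$$\pi(G^c)\le CL^{-3/2}.$$

**Conclusion.** On $G$ we have $|Y-M|\le\frac14$. Thus $F=\pm1$ on the part of the cell $(\pm L)$ that lies in $G$, and so $\operatorname{Var}_\pi F\ge c$.

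For even $x$ we have $\nabla_xF=0$. For odd $x$,
$$|\nabla_xF|\le\frac C{|\eta_x|\,L\log L}.$$
In particular, $\Gamma F\le C/(L\log^2L)$ everywhere. By (ii), every cell $A$ satisfies
$$\pi(\Gamma F\mid A)\le\frac{Ck(A)}{L^2\log^2L}\sum_{h=1}^L\frac{4h}{h^2}\le\frac{Ck(A)}{L^2\log L}.$$

A flip changes $Y$ by at most $2/L$, so $\Gamma F$ vanishes on $G\cap\{|M|>3/4\}$. Since $M$ is constant on cells, (14) and (iii) give
$$\pi(\Gamma F)\le\frac{C\,\pi(k\mathbf 1_{|M|\le3/4})}{L^2\log L}+\frac{C\,\pi(G^c)}{L\log^2L}\le\frac C{L^{5/2}\log L}.$$
Therefore $T_{\rm rel}\ge\operatorname{Var}_\pi F/\mathcal E(F)\ge cL^{5/2}\log L$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

**The eigenfunction.** Every function $f$ is a difference of increasing functions, namely $(f+nV)-nV$ for large $n$. So some increasing $f$ has a nonzero projection $g_0$ on the $\gamma$-eigenspace of $-\mathcal L$. The function
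$$g_0=\lim_{t\to\infty}e^{\gamma t}\bigl(P_tf-\pi(f)\bigr)$$
is increasing and nonconstant. Normalizing $g_0(\eta)-g_0(-\eta)$, we obtain an odd increasing function $g$ with
$$\mathcal Lg=-\gamma g,\qquad g(\wedge)=1,\qquad|g|\le1.$$

By Theorem A, $\gamma t_0\le CL^{-1/2}$. Lemma 1(b) then gives
$$1\ge g_+\ge e^{-\gamma t_0}-4L^{-4}\ge1-CL^{-1/2}.$$
Also $g_-=-g_+$ and $\mathcal E(g)\le\gamma$. Hence (7), Lemma 4 and Theorem A give
$$\|g-s\|_2^2\le CL^{-1/2}. \tag{15}$$

**The sets.** For $0<a<L$,
$$\pi(\eta_{2a}=0)=\frac{Z_aZ_{L-a}}{Z_L}\le C\min(a,L-a)^{-3/2}.$$
A union bound and symmetry give $\pi(\Omega^\pm)=\frac12-O(\ell^{-1/2})$. Put $\varepsilon=L^{-1/6}$ and
$$S^+=\Omega^+\cap\{g\ge1-\varepsilon\}.$$
This set is increasing. By (15) and Chebyshev's inequality, $p:=\pi(S^+)=\pi(S^-)\to\frac12$.

Write $v_t(\eta)=\mathbb P_\eta(\tau>t)$. All errors below are uniform in $t$ and $\eta$.

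**Lower bound.** The function $u=(1+g)/2$ takes values in $[0,1]$ and satisfies
$$\mathcal Lu+\frac\gamma2u=\frac\gamma4(1-g)\ge0.$$
So $e^{\gamma t/2}u(\eta(t))$ is a submartingale. Stop it at $\min(t,\tau)$. Since $u\le\varepsilon/2$ on $S^-$,
$$u(\eta)\le e^{\gamma t/2}\bigl(v_t(\eta)+\varepsilon/2\bigr).$$
On $S^+$ we have $u\ge1-\varepsilon/2$. Therefore, on all of $\Omega$,
$$v_t-e^{-\gamma t/2}\mathbf 1_{S^+}+\varepsilon\ge0. \tag{16}$$

**Upper bound.** The function $v_t$ vanishes on $S^-$ and solves $\partial_tv_t=\mathcal Lv_t$ elsewhere. By Cauchy–Schwarz, $\pi(v_t)^2\le(1-p)\|v_t\|_2^2$. Hence
$$\frac d{dt}\|v_t\|_2^2=-2\mathcal E(v_t)\le-2\gamma\operatorname{Var}_\pi v_t\le-2\gamma p\,\|v_t\|_2^2.$$
Since $\|v_0\|_2^2=1-p$, it follows that
$$\pi(v_t)\le(1-p)e^{-p\gamma t}=\tfrac12e^{-\gamma t/2}+o(1).$$

The nonnegative function in (16) thus has $\pi$-mean $o(1)$. By (4), its average over the cell $(L)$ is also $o(1)$. So the average of $v_t$ over that cell is at most $e^{-\gamma t/2}+o(1)$.

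Because $S^-$ is decreasing, $v_t$ is increasing. The Markov property and Lemma 1(b) now give, for every $\eta$,
$$v_{t_0+t}(\eta)\le P_{t_0}v_t(\wedge)\le e^{-\gamma t/2}+o(1).$$
Since $\gamma t_0\to0$, we get $v_t(\eta)\le e^{-\gamma t/2}+o(1)$ for all $t\ge0$. Together with (16), this proves Theorem B. ∎

## 7. The other two theorems of [3]

### The relaxation profile

Let $\pi^\pm=\pi(\cdot\mid\Omega^\pm)$, let $t_1=t_0+L^2\log^2L$, and put
$$\nu_t=\frac{1+e^{-\gamma t}}2\,\pi^++\frac{1-e^{-\gamma t}}2\,\pi^-.$$

**Corollary 5.** Uniformly in $t\ge0$, $\|\pi^+P_t-\nu_t\|_{\rm TV}\to0$. Uniformly in $t\ge t_1$, $\|P_t(\wedge,\cdot)-\nu_t\|_{\rm TV}\to0$.

In particular, for $t\ge t_1$ the chain started at $\wedge$ is at distance $\frac12e^{-\gamma t}+o(1)$ from $\pi$. This gives [3, Theorem 1.5].

*Proof.* Write $\approx$ for equality up to $o(1)$ in $L^1(\pi)$. By (15), $\pi^\pm$ has density $\approx1\pm g$. So $\nu_t$ has density $\approx1+e^{-\gamma t}g=P_t(1+g)$. By reversibility, densities evolve by the $L^1$-contraction $P_t$. This proves the first claim.

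The law $P_t(\wedge,\cdot)$ has the increasing density $\rho_t=P_t\mathbf 1_{\{\wedge\}}/\pi(\wedge)$. Since $\gamma t_1\to0$, it suffices to show that $\rho_{t_1}\approx1+g$.

Apply Lemma 1(b) and (4) to the indicator of $\{\rho_{t_0}>K\}$. This gives $\pi[\max(\rho_{t_0}-K,0)]\le4L^{-4}$, so
$$\rho_{t_1}\approx f:=P_{t_1-t_0}\min(\rho_{t_0},K).$$
By the spectral theorem, $\mathcal E(f)\le K^2/(t_1-t_0)$. Then (7), Lemma 4 and (15) give $f\approx a+bg$ for bounded numbers $a,b$. Finally, $\pi(\rho_{t_1})=1$ and $\pi(\rho_{t_1}g)=e^{-\gamma t_1}$, which force $a,b\to1$. ∎

### The sign dynamics

Let $\sigma=(\operatorname{sgn}\eta_x)_{x\text{ odd}}$. Let $T^{\mathcal S}_{\rm rel}$ be the relaxation time of the single-site heat-bath chain for the law of $\sigma$. The next statement implies [3, Theorem 1.2].

**Corollary 6.** We have $cL^{5/2}\le T^{\mathcal S}_{\rm rel}\le CL^{5/2}\log L$.

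*Proof.* For $f=f(\sigma)$, the Dirichlet form of the sign chain is
$$\mathcal D(f)=\sum_{x\text{ odd}}\pi[\operatorname{Var}(f\mid\sigma_y,\ y\ne x)].$$
Conditioning on $(\eta_y)_{y\ne x}$ instead gives $\mathcal E(f)$. So $\mathcal E(f)\le\mathcal D(f)$, and $T^{\mathcal S}_{\rm rel}\le T_{\rm rel}$.

Conversely, consider two sign configurations that differ only at $x$. One of them, say $\sigma$, forces an excursion to start at $x-1$. The squared increment of $f$ across this pair has coefficient at most $\pi(\sigma)$ in $\mathcal D$. Its coefficient in $\mathcal E$ is $\frac12\pi(\sigma,\ \eta_{x-1}=\eta_{x+1}=0)$.

If that excursion is longer than $2$, split a letter $\pm1$ off its left end. This map on cells preserves $\sigma$, is at most two-to-one, and changes masses by a bounded factor. Hence $\pi(\sigma)\le C\pi(\sigma,\ \eta_{x-1}=\eta_{x+1}=0)$, and so $\mathcal D(f)\le C\mathcal E(f)$.

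Now take $f=\psi(M)$, which has variance at least $c$. Only flips of excursions of length $2$ change $M$, so $\Gamma f\le CkL^{-2}\mathbf 1_{|M|\le3/4}$. By (14), $\mathcal D(f)\le CL^{-5/2}$. ∎

The two bounds on $T_{\rm mix}$ in Theorem A differ by a factor $\log L$. I do not determine its exact order.

## References

1. J. Beltrán and C. Landim, *A martingale approach to metastability*, Probab. Theory Related Fields 161 (2015). arXiv:1305.5987.
2. R. Bubley and M. Dyer, *Faster random generation of linear extensions*, Discrete Math. 201 (1999).
3. P. Caputo, H. Lacoin, F. Martinelli, F. Simenhaus and F. L. Toninelli, *Polymer dynamics in the depinned phase: metastability with logarithmic barriers*, Probab. Theory Related Fields 153 (2012), 587–641. Theorem numbers refer to arXiv:1007.4470.
4. P. Caputo, F. Martinelli and F. L. Toninelli, *On the approach to equilibrium for a polymer with adsorption and repulsion*, Electron. J. Probab. 13 (2008), 213–258. arXiv:0709.2612.
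5. P. Diaconis and D. Stroock, *Geometric bounds for eigenvalues of Markov chains*, Ann. Appl. Probab. 1 (1991).
6. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed., Wiley, 1968, Chapter III.
7. L. Gerin, *Random sampling of lattice paths with constraints, via transportation*. arXiv:1002.1183.
8. D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., American Mathematical Society, 2017.
9. S. L. Lu and H.-T. Yau, *Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics*, Comm. Math. Phys. 156 (1993).
10. D. B. Wilson, *Mixing times of lozenge tiling and card shuffling Markov chains*, Ann. Appl. Probab. 14 (2004).
11. S. Yang, *Cutoff for polymer pinning dynamics in the repulsive phase*, Ann. Inst. Henri Poincaré Probab. Stat. 57 (2021), 1306–1335. arXiv:1909.04635.
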